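\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\tm}{\mathtt{m}}
\newcommand{\tc}{\mathtt{c}}
\newcommand{\tb}{\mathtt{b}}
\newcommand{\al}{\alpha}
\newcommand{\meas}{\mathtt{meas}}
\newcommand{\fl}[1]{\lfloor #1\rfloor}
\newcommand{\dS}{\delta_{\mathtt S}}
\newcommand{\dE}{\delta_{\mathtt{sE}}}
\newcommand{\Mg}{\mathfrak M_\gamma}

\begin{document}

\title[Stability for the beam equation without normal forms]{Sub-exponential stability for the beam equation\\ without normal forms}
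\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the stability theorems of Feola and Massetti for the nonlinear beam equation on the circle, in Sobolev spaces and in logarithmically ultra-differentiable spaces. The Birkhoff iteration is replaced by one application of the contraction principle in $L^\infty(\R\times\T)$, which eliminates the part of the solution whose time frequencies are far from the linear ones. Regularity and small divisors enter only afterwards, in the estimate of an explicit sum. The two regularity classes are treated together, and in both the stability times are longer than the original ones.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper is about small real solutions of the beam equation
\begin{equation}\label{eq:beam}
\partial_{tt}\psi+\partial_{xxxx}\psi+\tm\psi+f(\psi)=0\,,\qquad x\in\T:=\R/2\pi\Z\,,
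\end{equation}
with mass $\tm\in[1,2]$ and nonlinearity $f=F'$, where, for some $R>0$,
\[
F(y)=\sum_{n\ge3}F^{(n)}y^n\,,\qquad 0<|F|_R:=\sum_{n\ge3}|F^{(n)}|R^n<\infty\,.
\]
By the local theory, a solution of initial size $\delta$ keeps this size for a time of order $1/\delta$. Feola and Massetti \cite{FM} proved that, for most masses, it does so for much longer. Our purpose is to give a simpler proof of their result.

The usual tool for such questions is the Birkhoff normal form. It yields polynomial times in Sobolev spaces in the works of Bambusi \cite{B} and Bambusi--Gr\'ebert \cite{BG}. Longer times require control of all constants as the number of steps grows. This was achieved for Schr\"odinger equations by Faou--Gr\'ebert \cite{FG} and Biasco--Massetti--Procesi \cite{BMP}. The paper \cite{FM} adapts the scheme of \cite{BMP} to \eqref{eq:beam}, whose frequencies
\[
\omega_j:=\sqrt{j^4+\tm}\,,\qquad j\in\Z\,,
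\]
depend on a single parameter. The closest later works are \cite{FM2}, on the Klein--Gordon equation, and the paper of Yu and Li \cite{YL}, which covers a beam equation with a metric parameter. They too iterate canonical transformations, and so need norms on Hamiltonians, bounds on Poisson brackets and flows, and an induction on the order. A different route to polynomial times is the modulated Fourier expansion of Cohen, Hairer and Lubich \cite{CHL}. There one builds approximate solutions on short time intervals, finds almost-invariants from a phase symmetry, and patches the intervals together.

We use neither canonical transformations nor approximate solutions. We filter the exact solution in time, on the whole interval at once, and estimate the increment of its norm directly.

\medskip
To state the results, fix $1<q\le2$ and, following \cite{FM}, put
\[
\fl j:=\max\{2,|j|\}\,,\qquad \lambda(j):=\big(\ln(2+\max\{1,|j|\})\big)^q\,.
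\]
For $s,p\ge0$ let $H^{s,p}$ be the space of functions $\psi=\sum_j\psi_je^{\ii jx}$ such that
\[
\|\psi\|_{s,p}^2:=\sum_{j\in\Z}\fl j^{2p}e^{2s\lambda(j)}|\psi_j|^2<\infty\,.
\]
Given $s\ge0$ and $p\ge1$, we say that \emph{stability holds at size $\delta$ up to time $T_0$} if, for all real initial data with
\begin{equation}\label{eq:data}
\|\psi(0)\|_{s,p+1}+\|\partial_t\psi(0)\|_{s,p-1}\le\delta/4\,,
\end{equation}
the solution of \eqref{eq:beam} exists on $[-T_0,T_0]$ and satisfies there
\[
\|\psi(t)\|_{s,p+1}+\|\partial_t\psi(t)\|_{s,p-1}\le8\delta\,.
\]
For each $0<\gamma<1$, Proposition \ref{prop:meas} gives a set $\Mg\subset[1,2]$, depending only on $\gamma$, with Lebesgue measure $\meas(\Mg)\ge1-\gamma$. We also set
\[
\delta_*:=c_*\min\big\{R,\,R^3/|F|_R\big\}\,,\qquad L:=\ln(\delta_*/\delta)\,,
\]
where $c_*>0$ is an absolute constant, fixed in Section \ref{sec:times}.

\begin{theorem}{\bf (Sobolev stability).}\label{thm:sob}
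Let $s=0$, $p\ge1$, $0<\gamma<1$ and $\tm\in\Mg$. Stability holds at every size $0<\delta\le\delta_*$ up to time
\[
T_0=\gamma^{p-1}\Big(\frac{\delta_*}{\delta}\Big)^{1+\frac1{80}\sqrt{p-1}}\,.
\]
\end{theorem}

Letting the regularity depend on the size gives the following.

\begin{corollary}{\bf (Sobolev stability: optimization).}\label{cor:opt}
In Theorem \ref{thm:sob}, the choice $p=1+\big(L/(160\ln(1/\gamma))\big)^2$ gives
\[
T_0=\frac{\delta_*}{\delta}\exp\Big(\frac{L^2}{160^2\ln(1/\gamma)}\Big)\,.
\]
\end{corollary}

For $s>0$ the time is super-polynomial in a fixed space.

\begin{theorem}{\bf (Sub-exponential stability).}\label{thm:sub}
There is an absolute constant $0<c<1$ with the following property. Let $s>0$, $p\ge1$, $1<q\le2$, $0<\gamma<1$ and $\tm\in\Mg$. Stability holds at every size $0<\delta\le\delta_*$ up to time $T_0=(\delta_*/\delta)^{1+\theta}$, where
\begin{equation}\label{eq:theta}
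\theta:=\max\Big\{\frac34\,,\ c\big(\gamma^2sL^{q-1}\big)^{\frac1{2q}}\,,\ c\big(\gamma^2s\,(\ln(1+L))^{q-1}\big)^{\frac12}\Big\}\,.
\end{equation}
\end{theorem}

\subsection*{Remarks on Theorems \ref{thm:sob}, \ref{thm:sub} and Corollary \ref{cor:opt}}

\begin{enumerate}[a),leftmargin=*]
\item \emph{Comparison with \cite{FM}.} With the same notion of stability, the two theorems of \cite{FM} give, for $p>1+2^6 36^2$ and for $p>3/2$ respectively, the times
\begin{align}
&16\,\gamma^{\tc p^2}\Big(\frac{\dS}{\delta}\Big)^{1+\frac1\tc(p-1)^{1/3}}\,,&&\delta\le\dS\gamma^{\tc p}\,,\label{eq:FM1}\\
&C_3\Big(\frac{\dE}{\delta}\Big)^{1+\frac12\left(\gamma^4s\,\tc^{-1}\ln\ln(\dE/\delta)\right)^{(q-1)/2}}\,,&&\delta\le\dE\,.\label{eq:FM2}
\end{align}
In Section \ref{sec:compare} we deduce both, together with the corollary in \cite{FM}, for all $0<\gamma<1$ and $s>0$, with $\tc$ absolute, $C_3=1$, and any thresholds $\dS\le\delta_*/16$, $\dE\le\delta_*$. Our times are in fact longer. The exponent $p^{1/3}$ becomes $p^{1/2}$, the optimized $\ln T_0$ is of order $L^2$ instead of $L^{6/5}$, and for $s>0$ it is of order $L^{1+(q-1)/(2q)}$ instead of $L(\ln L)^{(q-1)/2}$. For their beam equation, Yu and Li \cite{YL} obtain $L^{1+(q-1)/(2q+1)}$.

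\item \emph{The thresholds.} The values printed in \cite{FM} are $\dS=R/(2^5|F|_R)$ and a number $\dE\le1/(C_2|F|_R)$, with $C_2=C_2(p,R)$. They cannot be kept for all $R$ and $F$. For small $|F|_R$ they admit data outside the domain of $F$. For $F=-y^3$ and $R\to0$, the bound \eqref{eq:FM1} would make the solution with $\psi(0)=1$, $\partial_t\psi(0)=0$ global, while it blows up. This is why we use $\delta_*$. We do recover the printed $\dE$ when $|F|_R\ge1$. We recover the printed $\dS$, with $\tc$ absolute, when also $R\ge1$ and $\gamma$ stays away from $1$, where the measure bound $O(\gamma)$ of \cite{FM} has no content. In all other cases the printed $\dS$ is allowed if $\tc$ may depend on $R$, $|F|_R$ and an upper bound $\gamma_0<1$ for $\gamma$.

\item \emph{The method.} Fix a resolution $\kappa\gg\delta$ in time frequency. At distance more than $\kappa$ from $\pm\omega_j$, the linear operator has an inverse of size $1/\kappa$. The contraction principle therefore expresses $f(\psi)$ as a convergent power series in the remaining, almost monochromatic, waves. The coefficients of this series are symmetric and translation invariant. Symmetry cancels the trivial resonances in the increment of the norm. Invariance removes the interactions whose total frequency is not small, up to boundary terms that do not grow with time. We never divide by a small divisor: the Diophantine condition only shows that the surviving interactions have high degree or involve high modes. The smoothing of the beam equation, in the form $\sum_j1/\omega_j<\infty$, lets us work with supremum bounds throughout. We do not treat nonlinearities with derivatives.

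\item \emph{Borrowed ideas.} The elimination in Section \ref{sec:red} is a Lyapunov--Schmidt reduction. That such reductions preserve a gradient structure is classical in the search for periodic solutions, see e.g.\ \cite{AZ}. The cancellation of trivial resonances is the mechanism behind the Manley--Rowe relations and the almost-invariants of \cite{CHL}, which is the closest method to ours. A single threshold for all divisors is used by Bernier and Gr\'ebert \cite{BeG}. The gain from all but the two largest indices is standard \cite{BG,FG,BMP}. Section \ref{sec:div} is a version of the Vandermonde argument of \cite{B,FM}, with a product weight in the style of Bourgain \cite{Bo}.
\end{enumerate}

Below, $C$ and the constants implicit in $\lesssim$, $\gtrsim$ are absolute. In particular they do not depend on $s,p,q,\gamma,\tm$.

\section{Functional setting}\label{sec:set}

Let $\rho:=\min\{R,R^3/|F|_R\}$. The function $\psi/\rho$ solves \eqref{eq:beam} with potential $\rho^{-2}F(\rho y)$, and $\sum_n|F^{(n)}|\rho^{n-2}\le\rho R^{-3}|F|_R\le1$. So we assume from now on that $\sum_n|F^{(n)}|\le1$, and prove the theorems with $\delta_*=c_*$. For complex $|y|\le1/2$ we then have
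\begin{equation}\label{eq:f}
|f(y)|\le3|y|^2\,,\qquad|f'(y)|\le6|y|\,.
\end{equation}

Fix $s\ge0$ and $p\ge1$. The function $\lambda$ is subadditive (Lemma \ref{lem:weight}) and $\sum_j\fl j^{-4}<1$, so Young's inequality gives $\|\psi^n\|_{s,p+1}\le n^{p+2}\|\psi\|^n_{s,p+1}$. Hence $f$ acts analytically on the open unit ball of $H^{s,p+1}$. By Duhamel's formula, \eqref{eq:beam} is locally well posed in $H^{s,p+1}\times H^{s,p-1}$, and a solution continues as long as its norm is at most $1/2$.

We measure solutions by
\[
E(t):=\sum_{j\in\Z}w_j^2\big(\omega_j|\psi_j|^2+\omega_j^{-1}|\dot\psi_j|^2\big)\,,\qquad w_j:=\fl j^pe^{s\lambda(j)}\,.
\]
Since $\frac14\fl j^2\le\omega_j\le2\fl j^2$,
\begin{equation}\label{eq:equiv}
\tfrac12\sqrt E\le\|\psi\|_{s,p+1}+\|\partial_t\psi\|_{s,p-1}\le3\sqrt E\,.
\end{equation}

Linear waves are labelled by $\al=(j,\sigma)\in\Z\times\{\pm1\}$, and $\omega_\al:=\sigma\omega_j$.

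\begin{definition}{\bf (Interactions).}\label{def:int}
An \emph{interaction} of length $n\ge3$ is a tuple $(\al_1,\dots,\al_n)$, $\al_i=(j_i,\sigma_i)$, with $j_1+\dots+j_n=0$. Its frequency is
\[
\Omega:=\sum_{i=1}^n\omega_{\al_i}=\sum_{a\ge0}\ell_a\omega_a\,,\qquad\text{where}\quad\ell_a:=\sum_{i:\,|j_i|=a}\sigma_i\,,
\]
and $d\le n$ denotes the number of nonzero $\ell_a$. After reordering so that $|j_1|\ge\dots\ge|j_n|$, we set
\[
\Pi:=\prod_{i\ge3}\fl{j_i}\,,\qquad\Lambda:=\sum_{i\ge3}\lambda(j_i)\,,\qquad G:=\Big(\frac{n-1}\Pi\Big)^{p-1}e^{-s\Lambda/5}\,.
\]
The interaction is \emph{$\kappa$-resonant} if $\ell\ne0$ and $|\Omega|\le n\kappa$.
\end{definition}

Note that $\Pi\ge2^{n-2}\ge n-1$, so $G\le1$. In the decreasing order we have $\fl{j_1}\le(n-1)\fl{j_2}$ and, by Lemma \ref{lem:weight}, $\lambda(j_1)\le\lambda(j_2)+\frac45\Lambda$. Thus $w_{j_1}/(w_{j_2}\cdots w_{j_n})\le nG/\Pi$, and
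\begin{equation}\label{eq:gain}
w_{j_1}^2\prod_{i=1}^n\frac1{\fl{j_i}w_{j_i}}\le nG\prod_{i=2}^n\frac1{\fl{j_i}^2}\,.
\end{equation}

\section{Small divisors}\label{sec:div}

For a nonzero, finitely supported integer sequence $\ell=(\ell_a)_{a\ge0}$, let $d$ be the size of its support and put $|\ell|:=\sum_a|\ell_a|$ and $H:=\prod_a\fl a^{|\ell_a|}$. Then $H\ge2^{|\ell|}\ge2|\ell|\ge2d$.

\begin{proposition}{\bf (Measure estimate).}\label{prop:meas}
For $0<\gamma<1$, let $\Mg$ be the set of $\tm\in[1,2]$ such that
\begin{equation}\label{eq:dioph}
\Big|\sum_a\ell_a\omega_a\Big|\ge\big(\gamma H^{-34}\big)^d\qquad\text{for all }\ell\ne0\,.
\end{equation}
Then $\meas([1,2]\setminus\Mg)\le\gamma$.
\end{proposition}

\begin{proof}
Fix $\ell$. Put $x_a:=\omega_a^{-2}\in(0,1]$ and $h_k(\tm):=\sum_a\ell_a\omega_ax_a^k$. Since $h_k'=(\frac12-k)h_{k+1}$, for $0\le k<d$ we have
\begin{equation}\label{eq:hk}
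|h_0^{(k)}|\ge\tfrac14|h_k|\,,\qquad|h_k'|\le d|\ell|\le H^2\,.
\end{equation}
Let $a$ be the least element of the support of $\ell$, and let $b$ run over the others. Write $\prod_b(x-x_b)=\sum_{k<d}e_kx^k$. Then $\sum_k|e_k|\le2^{d-1}\le H$ and
\[
\sum_{k<d}e_kh_k=\ell_a\omega_a\prod_b(x_a-x_b)\,,\qquad x_a-x_b=(b^4-a^4)x_ax_b\ge x_b^2\ge\fl b^{-10}\,.
\]
Hence $\max_{k<d}|h_k(\tm)|\ge H^{-11}$ for every $\tm$.

Cut $[1,2]$ into $H^{14}$ equal intervals. By \eqref{eq:hk}, for each of them there is $k<d$ such that $|h_k|\ge H^{-12}$, and so $|h_0^{(k)}|\ge H^{-14}$, on the whole interval. Let $\eta:=\gamma H^{-20}$. The part of the interval where $|h_0|\le\eta^dH^{-14}$ is empty if $k=0$. If $k\ge1$, it has measure at most $2k\eta^{d/k}\le H\eta$ by Lemma \ref{lem:sublevel}. So \eqref{eq:dioph} fails for our $\ell$ on a set of measure at most $H^{15}\eta=\gamma H^{-5}$. Finally,
\[
\sum_{\ell\ne0}H^{-5}=\prod_{a\ge0}\Big(1+\frac2{\fl a^5-1}\Big)-1\le e^{1/4}-1<1\,.\qedhere
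\]
\end{proof}

\begin{lemma}{\bf (Resonant interactions).}\label{lem:res}
Let $\tm\in\Mg$ and $0<\kappa\le1/6$. Every $\kappa$-resonant interaction satisfies
\[
n\ge4\qquad\text{and}\qquad\kappa\ge\big(\gamma\Pi^{-239}\big)^d\,.
\]
\end{lemma}

\begin{proof}
We may assume that $|j_1|\ge\dots\ge|j_n|$ and $\sigma_1=1$. Suppose $n=3$, so that $|j_1|=|j_2|+|j_3|$. Then $|\Omega|\ge1$ unless $\sigma_2=\sigma_3=-1$ and $j_3\ne0$. In that case, since $0\le\omega_j-j^2\le\sqrt3-1$ for $j\neq 0$, we get $\Omega\ge2|j_2j_3|-2(\sqrt3-1)>1/2$. Either way $|\Omega|>3\kappa$, a contradiction.

So $n\ge4$, and $\Pi\ge2^{n-2}\ge n$. If $|j_1|=|j_2|$ and $\sigma_2=-1$, the first two waves do not contribute to $\ell$, and $H\le\Pi$. Otherwise
\[
|j_1|-2\le\omega_{j_1}+\sigma_2\omega_{j_2}\le|\Omega|+\sum_{i\ge3}\omega_{j_i}\le\Pi+2\Pi^2\,,
\]
whence $\fl{j_2}\le\fl{j_1}\le\Pi^3$. In both cases $H\le\Pi^7$, and \eqref{eq:dioph} gives $\Pi\kappa\ge|\Omega|\ge(\gamma\Pi^{-238})^d$.
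\end{proof}

\section{A Lyapunov--Schmidt reduction}\label{sec:red}

We equip $\R\times\T$ with the measure $dt\,dx/2\pi$ and write $\|\cdot\|_1$, $\|\cdot\|_\infty$ for the norms of the complex spaces $L^1$, $L^\infty$. Let $X:=L^1\cap L^\infty$, and let $\langle u,v\rangle:=\int uv$ be the \emph{bilinear} pairing. The next lemma takes the place of the normal form. It involves neither weights nor frequencies.

\begin{lemma}{\bf (Reduction).}\label{lem:red}
Let $K\in L^1$ satisfy $K(-t,-x)=K(t,x)$, and let $0<r\le1/4$ satisfy $24r\|K\|_1\le1$. There are symmetric $n$-linear forms $S_n$ on $X$, $n\ge3$, invariant under simultaneous translation of their arguments in $(t,x)$, such that
\begin{equation}\label{eq:Sn}
|S_n(v_1,\dots,v_n)|\le12e^nr^{3-n}\|v_1\|_1\|v_2\|_\infty\cdots\|v_n\|_\infty
\end{equation}
and the following holds. If $u\in X$, $y=u+K*f(u)$ and $\|u\|_\infty,\|y\|_\infty<r$, then
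\begin{equation}\label{eq:expand}
\langle v,f(u)\rangle=\sum_{n\ge3}S_n(v,y,\dots,y)\qquad\text{for all }v\in X\,.
\end{equation}
\end{lemma}

\begin{proof}
Let $y\in L^\infty$ with $\|y\|_\infty<r$. By \eqref{eq:f}, the map $g\mapsto f(y-K*g)$ sends the ball $\|g\|_\infty\le12r^2$ to itself, with Lipschitz constant at most $12r\|K\|_1\le1/2$. Call its fixed point $\Gamma(y)$. The map $\Gamma$ is holomorphic, being a uniform limit of holomorphic iterates. By uniqueness it commutes with translations, $\Gamma(0)=0$, and $\Gamma(y)=f(u)$ for $u,y$ as in the statement.

Let $\mathcal K$ be convolution by $K$, and let $V$ be multiplication by $f'(y-K*\Gamma(y))$. Differentiating the fixed point equation gives
\begin{equation}\label{eq:dG}
D\Gamma(y)=V-V\mathcal KV+V\mathcal KV\mathcal KV-\cdots\,.
\end{equation}
In particular $D\Gamma(0)=0$. So the Taylor series of $\Gamma$ reads $\Gamma(y)=\sum_{k\ge2}\Gamma_k(y,\dots,y)$, with $\Gamma_k$ symmetric and $k$-linear. It converges for $\|y\|_\infty<r$. Cauchy's inequality and the polarization formula (see \cite[Chapters I--II]{Mu}) give $\|\Gamma_k\|\le(k^k/k!)\,12r^{2-k}\le12e^kr^{2-k}$. Define
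\[
S_n(v_1,\dots,v_n):=\langle v_1,\Gamma_{n-1}(v_2,\dots,v_n)\rangle\,.
\]
It remains to prove the symmetry in $v_1,v_2$. Since $K$ is even, each term of \eqref{eq:dG} is symmetric for the pairing, so $\langle v_1,D\Gamma(y)v_2\rangle=\langle v_2,D\Gamma(y)v_1\rangle$. Comparing terms of degree $n-2$ in $y$ gives $S_n(v_1,v_2,y,\dots,y)=S_n(v_2,v_1,y,\dots,y)$, and we polarize in $y$.
\end{proof}

\section{The energy estimate}\label{sec:energy}

The following estimate holds for every mass. Let $G_n$ be the supremum of $G$ over the $\kappa$-resonant interactions of length $n$, with $G_n:=0$ if there are none.

\begin{proposition}{\bf (Increment of the norm).}\label{prop:main}
There is an absolute constant $C_0\ge1$ with the following property. If $0<C_0\delta\le\kappa\le1$ and $\psi$ is a solution with $E\le\delta^2$ on $[0,T]$, then
\begin{equation}\label{eq:main}
|E(T)-E(0)|\le\delta^2\sum_{n\ge3}\Big(\frac{C_0\delta}\kappa\Big)^{n-2}\big(1+\kappa T\,G_n\big)\,.
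\end{equation}
\end{proposition}

\begin{proof}
Extend the solution by zero and split it into waves:
\[
u:=\mathbf 1_{[0,T]}\psi=\sum_\al u_\al\,,\qquad u_\al:=\frac12\,\mathbf 1_{[0,T]}(t)\Big(\psi_j+\frac{\dot\psi_j}{\ii\omega_\al}\Big)e^{\ii jx}\,,\qquad\al=(j,\sigma)\,.
\]
The assumption $E\le\delta^2$ gives
\[
\|u_\al\|_\infty\le A_j:=\frac{2\delta}{\fl jw_j}\,,\qquad\text{and}\qquad\sum_jA_j\lesssim\delta\,.
\]
Write $g:=f(u)=\sum_jg_j(t)e^{\ii jx}$. On $(0,T)$ the equation is $\ddot\psi_j+\omega_j^2\psi_j=-g_j$, so there
\begin{equation}\label{eq:wave}
(\partial_t-\ii\omega_\al)u_\al=\frac{\ii}{2\omega_\al}\,g_je^{\ii jx}\,.
\end{equation}
The derivative of the $j$-th term of $E$ is $-w_j^2\omega_j^{-1}(\dot\psi_jg_{-j}+\dot\psi_{-j}g_j)$. Hence
\begin{equation}\label{eq:incr}
E(T)-E(0)=-2\ii\sum_\al\sigma w_j^2\,\langle u_\al,g\rangle\,,
\end{equation}
where the sum is the limit of the sums over $|j|\le J$.

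\medskip\noindent
\emph{Step 1: filtering in time.} Fix once and for all a real even Schwartz function $\varphi$ on $\R$, of integral one, whose Fourier transform is supported in $[-1,1]$. Put
\[
\chi(t):=\operatorname{sign}(t)\int_{\kappa|t|}^\infty\varphi\,,\qquad\chi_\al(t):=\chi(t)e^{\ii\omega_\al t}\,,\qquad\varphi_\al(t):=\kappa\varphi(\kappa t)e^{\ii\omega_\al t}\,.
\]
The function $\chi$ is odd, $|\chi|\lesssim1$ and $\int|\chi|\lesssim1/\kappa$. Moreover $\chi_\al$ jumps by $1$ at $t=0$, and $(\partial_t-\ii\omega_\al)\chi_\al=-\varphi_\al$ elsewhere. We evaluate \eqref{eq:wave} at $t'$, multiply by $\chi_\al(t-t')$ and integrate by parts over $0<t'<T$. With $*_t$ denoting convolution in time, the result is
\begin{equation}\label{eq:split}
u_\al-y_\al=\frac{\ii}{2\omega_\al}(\chi_\al*_tg_j)\,e^{\ii jx}\,,\qquad y_\al:=z_\al+b_\al\,,
\end{equation}
where
\[
z_\al:=\varphi_\al*_tu_\al\,,\qquad b_\al:=\chi_\al(t)u_\al(0,x)-\chi_\al(t-T)u_\al(T,x)\,.
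\]
The filtered wave $z_\al$ and the boundary term $b_\al$ satisfy
\begin{equation}\label{eq:zb}
\|z_\al\|_\infty+\|b_\al\|_\infty\lesssim A_j\,,\qquad\|z_\al\|_1\lesssim TA_j\,,\qquad\|b_\al\|_1\lesssim A_j/\kappa\,.
\end{equation}
In particular $y:=\sum_\al y_\al$ converges in $X$, and $\|y\|_\infty\lesssim\delta$.

\medskip\noindent
\emph{Step 2: reduction.} Summing \eqref{eq:split} over $\al$ gives
\[
y=u+K*f(u)\,,\qquad K(t,x):=\chi(t)\sum_{j\in\Z}\frac{\sin\omega_jt}{\omega_j}\,e^{\ii jx}\,.
\]
The kernel $K$ is even and $\|K\|_1\lesssim1/\kappa$. So Lemma \ref{lem:red} applies with $r=\kappa/C$, provided $C_0$ is large. Also by \eqref{eq:split}, for fixed $j$,
\[
\sum_{\sigma=\pm1}\sigma\langle u_\al-y_\al,g\rangle=\frac\ii{\omega_j}\iint\chi(t-t')\cos\big(\omega_j(t-t')\big)\,g_j(t')g_{-j}(t)\,dt\,dt'\,.
\]
This is odd in $j$, because $\chi$ is odd. We may therefore replace $u_\al$ by $y_\al$ in \eqref{eq:incr}. Then \eqref{eq:expand} gives
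\begin{equation}\label{eq:series}
E(T)-E(0)=-2\ii\sum_{n\ge3}\ \sum_{\al_1,\dots,\al_n}\sigma_1w_{j_1}^2\,S_n(y_{\al_1},\dots,y_{\al_n})\,.
\end{equation}
The order of summation is immaterial, as Step 4 shows that the series converges absolutely.

\medskip\noindent
\emph{Step 3: one term of the series.} A translation by $\xi$ in space multiplies $y_\al$ by $e^{\ii j\xi}$. As $S_n$ is invariant, only tuples with $\sum_i j_i=0$, that is interactions, contribute to \eqref{eq:series}. We claim that
\begin{equation}\label{eq:term}
|S_n(y_{\al_1},\dots,y_{\al_n})|\le C^n\kappa^{2-n}\big(1+\kappa T\,\mathbf 1_{\{|\Omega|\le n\kappa\}}\big)\prod_{i=1}^nA_{j_i}\,.
\end{equation}
Replace the $y_{\al_i}$ by $z_{\al_i}$ one at a time. Each of the $n$ errors has an argument $b_{\al_i}$, which by symmetry we may put in the $L^1$ slot of \eqref{eq:Sn}. By \eqref{eq:zb} the errors add up to at most $C^n\kappa^{2-n}\prod_iA_{j_i}$. In the same way, $|S_n(z_{\al_1},\dots,z_{\al_n})|\le C^n\kappa^{3-n}T\prod_iA_{j_i}$.

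It remains to see that this last term vanishes if $|\Omega|>n\kappa$. Since $S_n$ is $L^1$-continuous in each argument,
\[
S_n(z_{\al_1},\dots,z_{\al_n})=\int_{\R^n}\Phi(t_1,\dots,t_n)\prod_{i=1}^n\varphi_{\al_i}(t_i)\,dt_1\cdots dt_n\,,
\]
where $\Phi:=S_n\big(u_{\al_1}(\cdot-t_1),\dots,u_{\al_n}(\cdot-t_n)\big)$ is bounded and continuous. By invariance in time, $\Phi$ is constant in the direction $(1,\dots,1)$. Integrating first in this direction produces the factor $\int_\R\prod_i\varphi_{\al_i}(t_i+t)\,dt$. This is zero, because the Fourier transform of the integrand is supported in $[\Omega-n\kappa,\Omega+n\kappa]$, which does not contain $0$. The claim follows.

\medskip\noindent
\emph{Step 4: summation.} An interaction is determined by its signs, the position of a largest $|j_i|$, and the other $n-1$ indices. So \eqref{eq:gain} gives, for the sum over all interactions of length $n$,
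\begin{equation}\label{eq:sum}
\sum\frac{\max_iw_{j_i}^2}{G}\prod_{i=1}^nA_{j_i}\le n^2\,2^n(2\delta)^n\Big(\sum_{j\in\Z}\fl j^{-2}\Big)^{n-1}\le(C\delta)^n\,.
\end{equation}
Since $G\le1$, the bounds \eqref{eq:term} and \eqref{eq:sum} show that \eqref{eq:series} converges absolutely if $C_0$ is large. By the symmetry of $S_n$, we may then replace the coefficient $\sigma_1w_{j_1}^2$ in \eqref{eq:series} by
\[
\frac1n\sum_{i=1}^n\sigma_iw_{j_i}^2=\frac1n\sum_{a\ge0}\ell_aw_a^2\,.
\]
The new coefficient has modulus at most $\max_iw^2_{j_i}$, and \emph{it vanishes when $\ell=0$}. Thus the term with $T$ in \eqref{eq:term} counts only for $\kappa$-resonant interactions, for which $G\le G_n$. By \eqref{eq:sum}, the terms of length $n$ contribute at most $C^n\delta^n\kappa^{2-n}(1+\kappa TG_n)$. As $n\le3(n-2)$, this proves \eqref{eq:main}.
\end{proof}

\section{Times of stability}\label{sec:times}

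We fix $c_*:=1/(30C_0)$, and recall that $\delta_*=c_*$ after the rescaling of Section \ref{sec:set}. Let $\tm\in\Mg$ and $\delta=\delta_*e^{-L}$ with $L\ge0$. Choose
\[
\kappa:=\tfrac16e^{-L/4}\,,\qquad\text{so that}\qquad C_0\delta/\kappa=\tfrac15e^{-3L/4}\,.
\]
By Lemma \ref{lem:res}, every $\kappa$-resonant interaction satisfies
\begin{equation}\label{eq:L}
n\ge4\,,\qquad L\le4d\,\big(239\ln\Pi+\ln(1/\gamma)\big)\,.
\end{equation}

\begin{lemma}{\bf (Bootstrap).}\label{lem:boot}
Let $M\in\R$ be such that every $\kappa$-resonant interaction satisfies
\begin{equation}\label{eq:M}
M\le\tfrac34(n-3)L+\tfrac15\big((p-1)\ln\Pi+s\Lambda\big)\,.
\end{equation}
Then stability holds at size $\delta$ up to time $T_0=e^{L+M}$.
\end{lemma}

\begin{proof}
For $n\ge4$ we have $n-1\le2^{4(n-2)/5}\le\Pi^{4/5}$, and so $G\le\Pi^{-(p-1)/5}e^{-s\Lambda/5}$. Hence \eqref{eq:M} gives $e^{-3(n-2)L/4}\kappa T_0G_n\le1$ for all $n\geq 3$.

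By \eqref{eq:data} and \eqref{eq:equiv}, $E(0)\le\delta^2/4$. If $T\le T_0$ and $E\le\delta^2$ on $[0,T]$, then Proposition \ref{prop:main} yields
\[
E(T)\le\frac{\delta^2}4+2\delta^2\sum_{n\ge3}5^{2-n}=\frac34\,\delta^2\,.
\]
By continuity and the local theory, the solution exists on $[0,T_0]$ with $E\le\delta^2$. By \eqref{eq:equiv} its norm is at most $3\delta$. For negative times, consider $\psi(-t)$.
\end{proof}

What is left is to bound the right-hand side of \eqref{eq:M} from below using \eqref{eq:L}. Note that $\frac34(n-3)\ge\frac3{16}n$ for $n\ge4$.

\subsection{Sub-exponential stability and proof of Theorem \ref{thm:sub}}
We check \eqref{eq:M} with $M=\theta L$. This is trivial if $L=0$. For $L>0$ it suffices to show that
\[
\Theta:=\frac34(n-3)+\frac{s\Lambda}{5L}\ge\theta\,.
\]
Clearly $\Theta\ge3/4$. Put $\xi:=d^{-1}\ln\Pi$. Since $\Pi\ge4$, \eqref{eq:L} gives $d^2\xi\gtrsim\gamma L$. From $\lambda(j)\ge(\ln\fl j)^q$, H\"older's inequality and $d\le n$, we get
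\[
n\Lambda\ge n^{2-q}(\ln\Pi)^q\ge d^2\xi^q\gtrsim\gamma L\,\xi^{q-1}\,,
\]
and therefore
\begin{equation}\label{eq:Theta}
\Theta\gtrsim n+\frac{\gamma s\,\xi^{q-1}}n\,.
\end{equation}
Inserting $\xi\gtrsim\gamma L/n^2$ gives the second entry of \eqref{eq:theta}:
\[
\Theta\gtrsim n+\gamma^2sL^{q-1}n^{1-2q}\ge\big(\gamma^2sL^{q-1}\big)^{\frac1{2q}}\,.
\]
For the third, note that $|j_3|,\dots,|j_n|$ take at least $d-2$ distinct values. So $\Pi\ge(d-3)!$ if $d\ge3$, and, as $\Pi\ge4$, we have $\xi\gtrsim\ln(1+d)$ for all $d$. We use this bound if $d\ge L^{1/4}$, and $\xi\gtrsim\gamma L/d^2\ge\gamma\sqrt L$ otherwise. In both cases $\xi\gtrsim\gamma\ln(1+L)$, and \eqref{eq:Theta} gives
\[
\Theta\gtrsim\big(\gamma s\,\xi^{q-1}\big)^{\frac12}\gtrsim\big(\gamma^2s\,(\ln(1+L))^{q-1}\big)^{\frac12}\,.
\]
This proves the theorem. \qed

\subsection{Sobolev stability and proofs of Theorem \ref{thm:sob} and Corollary \ref{cor:opt}}
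By \eqref{eq:L} and $d\le n$, the right-hand side of \eqref{eq:M} is at least
\[
\Big(\frac{3n}{16}+\frac{p-1}{4780\,n}\Big)L-(p-1)\ln\frac1\gamma\ \ge\ \frac{\sqrt{p-1}}{80}\,L-(p-1)\ln\frac1\gamma=:M\,.
\]
Lemma \ref{lem:boot} gives the theorem. The maximum of $M$ over $p\geq1$ is $L^2/(160^2\ln(1/\gamma))$, attained at $\sqrt{p-1}=L/(160\ln(1/\gamma))$. This gives the corollary. \qed

\subsection{The original form of the estimates}\label{sec:compare}
We return to the unscaled equation and verify the assertions of Remarks a) and b). This is only a comparison of formulas.

\medskip\noindent
\emph{The bound \eqref{eq:FM1}.} Let $p\ge2$. Given $\dS>0$, take $\tb\ge0$ with $16\gamma^\tb\dS\le\delta_*$, and put $\tc:=80+\tb$. If $\delta\le\dS\gamma^{\tc p}$, then $\delta\le\delta_*$. With $\nu:=1+\frac1{80}\sqrt{p-1}\le p^2$, the time in Theorem \ref{thm:sob} is at least $16\gamma^{p+\tb\nu}(\dS/\delta)^\nu$, and this is at least \eqref{eq:FM1}.

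If $\dS\le\delta_*/16$, we can take $\tb=0$. If $\dS=R/(2^5|F|_R)$ and $\gamma\le\gamma_0<1$, we can take $\tb$ depending only on $R$, $|F|_R$ and $\gamma_0$. When $R,|F|_R\ge1$ it depends only on $\gamma_0$, since then $\delta_*\ge32c_*\dS$.

The corollary in \cite{FM} is the case $\delta=\dS\gamma^{24\tc^2(p-1)^{5/3}}$. There \eqref{eq:FM1} is at least $16(\dS/\delta)\gamma^{-\tc(p-1)^2}$, which is the time stated in \cite{FM}.

\medskip\noindent
\emph{The bound \eqref{eq:FM2}.} Let $\dE\le\delta_*$. If $|F|_R\ge1$, this holds for the value in \cite{FM} with $1/C_2=c_*\min\{R,R^3\}$. The exponent in \eqref{eq:FM2} is defined when $\ln(\dE/\delta)\ge1$, and $L\ge\ln(\dE/\delta)$. Take $\tc:=2c^{-4}$ and $\mu:=\gamma^4s/\tc$, so that $\gamma^2s\ge\tc\mu$. It suffices to show that
\[
2\theta\ge(\mu\ln L)^{(q-1)/2}\qquad\text{for }L\ge1\,.
\]
If $\mu\ge1$, this follows from the third entry of \eqref{eq:theta}. Let $\mu<1$ and $x:=(q-1)\mu\ln L$. By concavity, $(\mu\ln L)^{q-1}\le1+x$. If $x\le1$, the first entry gives $2\theta\ge3/2>\sqrt{1+x}$. If $x>1$, then
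\[
\gamma^2sL^{q-1}\ge\tc\mu e^{x/\mu}\ge c^{-4}x^2\,,
\]
and the second entry gives $2\theta\ge2\sqrt x\ge\sqrt{1+x}$.

\appendix
\section{Technical lemmata}

Both lemmata are known in some form: compare \cite[Appendix A]{FM} and \cite{YL} for the first, and \cite{CCW} for the second.

\begin{lemma}{\bf (Strict subadditivity).}\label{lem:weight}
If $|j_2|\ge\dots\ge|j_n|$, then
\[
\lambda(j_2+\dots+j_n)\le\lambda(j_2)+\frac45\sum_{i\ge3}\lambda(j_i)\,.
\]
\end{lemma}

\begin{proof}
By convexity, $t\ln t\ge\frac52t-e^{3/2}\ge\frac52(t-2)$ for $t>0$. So for $x>1$,
\[
\frac{x\lambda'(x)}{\lambda(x)}=\frac{qx}{(2+x)\ln(2+x)}\le\frac45\,.
\]
In particular $\lambda(x)/x$ decreases. For $x\ge y\ge1$ there is $\xi>x$ with
\[
\lambda(x+y)-\lambda(x)=y\lambda'(\xi)\le\tfrac45\,y\lambda(\xi)/\xi\le\tfrac45\lambda(y)\,.
\]
Apply this repeatedly to the numbers $\max\{1,|j_i|\}$, and use that $\lambda$ is nondecreasing in $|j|$.
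\end{proof}

\begin{lemma}{\bf (Sublevel sets).}\label{lem:sublevel}
Let $k\ge1$, and let $h$ be a real $C^k$ function on a compact interval with $|h^{(k)}|\ge\beta>0$. Then $\meas\{|h|\le\varepsilon\}\le2k(\varepsilon/\beta)^{1/k}$.
\end{lemma}

\begin{proof}
Suppose that the compact set $\{|h|\le\varepsilon\}$ has measure $\mu>0$. Choose points $x_0<\dots<x_k$ in it which cut it into $k$ parts of equal measure. Then $|x_i-x_l|\ge|i-l|\mu/k$. By the mean value theorem for divided differences,
\[
\beta\le k!\,\Big|\sum_{i=0}^k\frac{h(x_i)}{\prod_{l\ne i}(x_i-x_l)}\Big|\le\varepsilon\Big(\frac k\mu\Big)^k\sum_{i=0}^k\binom ki=\varepsilon\Big(\frac{2k}\mu\Big)^k\,.\qedhere
\]
\end{proof}

\begin{thebibliography}{CCW99}

\bibitem[AZ80]{AZ} H. Amann and E. Zehnder. Nontrivial solutions for a class of nonresonance problems and applications to nonlinear differential equations. \emph{Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4)}, 7:539--603, 1980.

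\bibitem[Bam03]{B} D. Bambusi. Birkhoff normal form for some nonlinear PDEs. \emph{Comm. Math. Phys.}, 234:253--285, 2003.

\bibitem[BG06]{BG} D. Bambusi and B. Gr\'ebert. Birkhoff normal form for partial differential equations with tame modulus. \emph{Duke Math. J.}, 135:507--567, 2006.

\bibitem[BG22]{BeG} J. Bernier and B. Gr\'ebert. Almost global existence for some nonlinear Schr\"odinger equations on $\T^d$ in low regularity. arXiv:2203.05799, 2022.

\bibitem[BMP20]{BMP} L. Biasco, J. E. Massetti, and M. Procesi. An abstract Birkhoff normal form theorem and exponential type stability of the 1d NLS. \emph{Comm. Math. Phys.}, 375:2089--2153, 2020.

\bibitem[Bou05]{Bo} J. Bourgain. On invariant tori of full dimension for 1D periodic NLS. \emph{J. Funct. Anal.}, 229:62--94, 2005.

\bibitem[CCW99]{CCW} A. Carbery, M. Christ, and J. Wright. Multidimensional van der Corput and sublevel set estimates. \emph{J. Amer. Math. Soc.}, 12:981--1015, 1999.

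\bibitem[CHL08]{CHL} D. Cohen, E. Hairer, and Ch. Lubich. Long-time analysis of nonlinearly perturbed wave equations via modulated Fourier expansions. \emph{Arch. Ration. Mech. Anal.}, 187:341--368, 2008.

\bibitem[FG13]{FG} E. Faou and B. Gr\'ebert. A Nekhoroshev-type theorem for the nonlinear Schr\"odinger equation on the torus. \emph{Anal. PDE}, 6:1243--1262, 2013.

\bibitem[FM23]{FM} R. Feola and J. E. Massetti. Sub-exponential stability for the beam equation. \emph{J. Differential Equations}, 356:188--242, 2023. Statements are quoted from the preprint arXiv:2207.09986.

\bibitem[FM26]{FM2} R. Feola and J. E. Massetti. On the control of high Sobolev norms for the wave equation on $\T^d$ over exponentially long times. arXiv:2606.15939, 2026.

\bibitem[Muj86]{Mu} J. Mujica. \emph{Complex Analysis in Banach Spaces}. North-Holland, Amsterdam, 1986.

\bibitem[YL26]{YL} B. Yu and Y. Li. Effective stability and sharp logarithmic time scales for Hamiltonian PDEs on the circle. arXiv:2610.29307, 2026.

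\end{thebibliography}

\end{document}
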